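\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{esint}
\usepackage{enumerate}
\usepackage[left=22mm,right=22mm,top=20mm,bottom=22mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Th}[thm]{Theorem}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lm}[thm]{Lemma}
\newtheorem{Dfi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bP}{\vec{\Phi}}
\newcommand{\bPs}{\vec{\Psi}}
\newcommand{\bH}{\vec{H}}
\newcommand{\bw}{\vec{w}}
\newcommand{\bc}{\vec{c}}
\newcommand{\bII}{\vec{\mathrm{I\!I}}}
\newcommand{\g}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\vae}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\textup{loc}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\dv}{div}
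\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{The Regularity of Critical Points of Scale-Invariant Curvature Energies in Dimension 4 via Localized Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bernard, Lan, Martino and Rivi\`ere proved that weak immersions of a $4$-manifold which are critical for a scale-invariant curvature energy are analytic in harmonic charts. We give a short proof of their theorem. Testing the first variation with a cut-off infinitesimal rotation shows that, from one dyadic scale to the next, the averaged tangent plane turns by an angle bounded by a quadratic quantity on an annulus. These angles are summable by Hardy's inequality. Hence the Gauss map is continuous, the immersion is locally a $C^1$ graph, and classical elliptic theory applies.
\end{abstract}

\section{Introduction}\label{sec:intro}

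For a scale-invariant Lagrangian, the natural Sobolev space typically just fails to control the oscillation of the unknown, and regularity has to come from the symmetries of the problem. Harmonic maps from surfaces \cite{H2002} and Willmore surfaces \cite{Riv08} are the best known instances. This article concerns the $4$-dimensional analogues of the Willmore energy, whose leading term is the Dirichlet energy of the mean curvature. We work in the following class, taken from \cite{MarRiv,BLMR}. Throughout, $m\ge 5$.

\begin{Dfi}\label{defweakimm}
Let $(\Sigma^4,h)$ be a closed oriented Riemannian $4$-manifold. The space $\mathcal I_{1,2}(\Sigma^4,\R^m)$ of weak immersions consists of the maps $\bP\in W^{3,2}(\Sigma^4,\R^m)$ whose induced metric $g=g_{\bP}$ satisfies $c^{-1}h\le g\le c\,h$ a.e.\ for some $c\ge 1$.
\end{Dfi}

Let $\bII$ be the second fundamental form of $\bP$ and $\bH=\frac14\tr_g\bII$ its mean curvature vector. For $\bc\in\R^8$, the energy studied in \cite{BLMR} is
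\begin{equation}\label{defE}
E_{\bc}(\bP)=\int_{\Sigma^4}\Big(|d\bH|_g^2+\sum_{s=1}^8c_sP_s(g,\bII)\Big)\,d\textup{vol}_g,
\end{equation}
where
\begin{gather*}
P_1=|\bH|^4,\qquad P_2=|\bH|^2|\bII|_g^2,\qquad P_3=|\bH\cdot\bII|_g^2,\qquad P_4=|\bII|_g^4,\\
P_5=(\bII^i_j\cdot\bII^k_\ell)(\bII^j_i\cdot\bII^\ell_k),\qquad
P_6=(\bH\cdot\bII^i_j)(\bII^j_k\cdot\bII^k_i),\\
P_7=(\bII^i_j\cdot\bII^k_\ell)(\bII^j_k\cdot\bII^\ell_i),\qquad
P_8=(\bII^i_j\cdot\bII^j_k)(\bII^k_\ell\cdot\bII^\ell_i).
\end{gather*}
Taking $c_1=7$, $c_3=-2$ and the other coefficients zero gives the conformally invariant energy of Graham--Reichert \cite{GR} and Zhang \cite{Zhang}.

We call $\bP$ a \emph{critical point} of $E_{\bc}$ if $\frac{d}{dt}E_{\bc}(\bP+t\bw)\big|_{t=0}=0$ for every $\bw\in C^\infty(\Sigma^4,\R^m)$. A \emph{$g_{\bP}$-harmonic chart} is a locally bi-Lipschitz homeomorphism $z$ from an open subset of $\Sigma^4$ onto an open subset of $\R^4$ with $\Delta_{g_{\bP}}z^i=0$ weakly. The bi-Lipschitz condition expresses that $\bP$ is still non-degenerate in the chart, as it is in \cite{MarRiv,BLMR}. Our aim is a new proof of the main theorem of \cite{BLMR}.

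\begin{Th}[Bernard--Lan--Martino--Rivi\`ere]\label{th-main}
Let $\Sigma^4$ be a closed orientable smooth $4$-manifold, let $\bc\in\R^8$, and let $\bP\in\mathcal I_{1,2}(\Sigma^4,\R^m)$ be a critical point of $E_{\bc}$. Then $\bP$ is real-analytic in every $g_{\bP}$-harmonic chart, and such charts exist around every point.
\end{Th}

The original proof follows the scheme devised by Rivi\`ere \cite{Riv08} for Willmore surfaces and interpreted through Noether's theorem by Bernard \cite{Ber16}. It constructs potentials for the currents of translations, dilations and rotations, using a Hodge theory in negative Sobolev--Lorentz spaces for discontinuous metrics. The structural identities of \cite{Ber25} then lead to a Morrey decay, and the bootstrap takes place in the harmonic coordinates of Martino--Rivi\`ere \cite{MarRiv}. Lan \cite{Lan26} has recently extended this scheme to all even dimensions; for dimension $4$ he refers to \cite{BLMR}.

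Our strategy is to prove first that the Gauss map is continuous. This fails for general weak immersions, as the graph of $x^1\sin\log\log(1/|x|)$ shows (compare \cite{Toro}). For a critical point, fix $y$ and let $\Pi_k$ be a suitably averaged tangent plane at scale $2^{-k}$ around $y$. We test the first variation with $\eta A\bP$, where $A$ is an antisymmetric matrix and $\eta$ is a cut-off at scale $2^{-k}$. Since the Lagrangian is pointwise invariant under rotations, only an annulus $\Om_k$ containing $\supp\g\eta$ contributes. For the right choice of $\eta$ and $A$, the linear part of the resulting identity measures the angle between $\Pi_k$ and $\Pi_{k+1}$, and all other terms are at least quadratic. This gives
\begin{equation}\label{intro-key}
\operatorname{dist}(\Pi_k,\Pi_{k+1})\le C\int_{\Om_k\cup\Om_{k+1}}\Big(|\g^3\bP|^2+|\g^2\bP|^4+\frac{|\g^2\bP|^2}{|x-y|^2}\Big)\,dx .
\end{equation}
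The right-hand side is summable in $k$ because the integrals are over annuli rather than balls. Thus the Gauss map is continuous and $\bP$ parametrizes a $C^1$ graph. In graph coordinates the equation is elliptic with continuous leading coefficients, and standard arguments finish the proof. We use no potentials, Hodge theory or Lorentz spaces, and no result of \cite{BLMR,Lan26,MarRiv}. Only the leading term of the Euler--Lagrange equation is ever computed.

Several ingredients have precedents. That rotation invariance supplies the missing compensation is the insight of \cite{Riv08,Ber16,BLMR} and, for sphere-valued harmonic maps, of H\'elein \cite{H2002}. Pairing a conservation law with a logarithm and applying Poincar\'e's inequality at each scale is the mechanism of the Brezis--Coron proof \cite{BC} of Wente's inequality. The passage from continuity to higher integrability follows the Caccioppoli--Gehring method presented in \cite{Gia}. The contribution of this article is the estimate \eqref{intro-key} and the resulting reduction to graphs.

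\subsubsection*{Organization of the paper.}
Section~\ref{sec:prelim} contains the notation, two elementary lemmas and the classical elliptic results that we use. Section~\ref{sec:struct} describes the structure and the invariances of the first variation. In Section~\ref{sec:proof} we establish \eqref{intro-key} and prove Theorem~\ref{th-main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
\begin{enumerate}[(i)]
\setlength{\itemsep}{0pt}
\item $B_r(y)$ is a ball of $\R^4$, $B_r=B_r(0)$, and $\fint$ denotes an average. The symbols $\g$, $\Delta$, $|\cdot|$ and the dot product are Euclidean, also for matrices and tensors. Repeated indices are summed.
\item $\M$ is the open set of injective $m\times4$ matrices. For $\La\ge1$, $\M_\La$ is the compact set of $Q\in\M$ with $\La^{-1}|\xi|\le|Q\xi|\le\La|\xi|$ for all $\xi\in\R^4$. For $Q\in\M$ we set
\[
g_Q\coloneqq Q^\T Q,\qquad \Delta_Q\coloneqq g_Q^{ij}\p_i\p_j,\qquad \pi_Q\coloneqq I-Qg_Q^{-1}Q^\T .
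\]
Thus $\pi_Q$ is the orthogonal projection onto $(\operatorname{im}Q)^\perp$. Smooth functions on $\M$ are Lipschitz on each $\M_\La$.
\item For $U\subset\R^4$ open, $\X(U)\coloneqq W^{3,2}_\loc\cap W^{1,\infty}_\loc(U)$. Note that $\X(U)\subset W^{2,4}_\loc(U)$. A \emph{weak immersion of $U$} is a map $\bP\in\X(U)$ into $\R^m$ with $\g\bP\in\M_\La$ a.e.\ for some $\La$. We identify its Gauss map with $\pi_{\g\bP}$, and we write
\[
e\coloneqq|\g^3\bP|+|\g^2\bP|^2\in L^2_\loc(U).
\]
\item Constants $C$ depend only on $m$, $\bc$ and $\La$.
\end{enumerate}

\subsection{Two useful lemmas}

The first lemma provides our cut-off. It is a dyadic form of the fact that $\Delta^3(x\log|x|)$ is a nonzero multiple of $\g\delta_0$ in $\R^4$.

\begin{Lm}\label{lm:kernel}
There are smooth functions $\eta,\rho\colon[0,\infty)\to\R$, with $\eta$ constant on $[0,\frac14]$, $\eta=0$ on $[1,\infty)$ and $\supp\rho\subset[\frac12,1]$, such that for every $Q\in\M$ the functions
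\[
\eta_Q(x)\coloneqq\eta(|Qx|),\qquad \rho_Q(x)\coloneqq\sqrt{\det g_Q}\;\rho(|Qx|)
\]
satisfy
\begin{equation}\label{eq:kernel}
\int_{\R^4}\rho_Q=1,\qquad \sqrt{\det g_Q}\;\Delta_Q^3(\eta_Q\,x)=g_Q^{-1}\g(\rho_Q-\rho_{2Q}).
\end{equation}
\end{Lm}

\begin{proof}
The substitution $x\mapsto g_Q^{1/2}x$ reduces \eqref{eq:kernel} to the case $g_Q=I$, in which $\rho_{2Q}(x)=16\rho(2|x|)$. Put $\kappa\coloneqq-1/(32\pi^2)$. Choose a smooth radial function $\ell$ on $\R^4$ that vanishes on $B_{1/2}$ and equals $\kappa\log|x|$ outside $B_1$, and define
\[
\rho(|x|)\coloneqq\Delta^2\dv(\ell\,x),\qquad \eta(|x|)\coloneqq\ell(x)-\ell(2x)+\kappa\log2 .
\]
Then $\eta$ is as stated. Outside $B_1$ we have $\dv(\ell x)=\kappa(4\log|x|+1)$, so $\Delta\dv(\ell x)=8\kappa|x|^{-2}$, which is harmonic. Hence $\supp\rho\subset[\frac12,1]$, and the divergence theorem gives $\int\rho(|x|)\,dx=-16\kappa\cdot2\pi^2=1$. Since $\ell x$ is a gradient, $\Delta(\ell x)=\g\dv(\ell x)$, and therefore $\Delta^3(\ell x)=\g[\rho(|x|)]$. By scaling, $\Delta^3(\ell(2x)\,x)=\g[16\rho(2|x|)]$. Subtracting the two identities proves \eqref{eq:kernel}.
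\end{proof}

\begin{Lm}\label{lm:chain}
Let $u\in\X(U)$ be a bi-Lipschitz homeomorphism from $U$ onto an open set $V\subset\R^4$, and let $\psi=u^{-1}$. Then $\psi\in\X(V)$, the map $f\mapsto f\circ\psi$ is a bijection from $\X(U)$ to $\X(V)$, and the chain rule holds a.e.\ up to order three.
\end{Lm}

\begin{proof}
Composition with a bi-Lipschitz map preserves $L^p_\loc$ and $W^{1,p}_\loc$ and obeys the first order chain rule \cite[Thm.~2.2.2]{Ziemer}. Since $W^{2,2}_\loc\subset W^{1,4}_\loc$, the class $\mathcal A\coloneqq W^{2,2}_\loc\cap L^\infty_\loc$ is stable under products and under composition with smooth functions. In particular $(\g u)^{-1}\in\mathcal A$, and $\g\psi=(\g u)^{-1}\circ\psi\in W^{1,4}_\loc\cap L^\infty$. For $h\in\mathcal A$, the Leibniz rule now gives $\g(h\circ\psi)=(\g h\circ\psi)\g\psi\in W^{1,2}_\loc$, so $h\circ\psi\in\mathcal A$. Taking $h=(\g u)^{-1}$ yields $\psi\in\X(V)$. Taking $h=\g f$ yields $f\circ\psi\in\X(V)$, together with the chain rule. Finally, exchange the roles of $u$ and $\psi$.
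\end{proof}

\subsection{Elliptic estimates}

Besides the inequalities of Poincar\'e, Sobolev and Morrey, we use Hardy's inequality in dimension $4$,
\begin{equation}\label{eq:hardy}
\int_{B_r(y)}\frac{|f|^2}{|x-y|^2}\le C\int_{B_r(y)}\big(|\g f|^2+r^{-2}|f|^2\big),\qquad f\in W^{1,2}(B_r(y)),
\end{equation}
and three classical results. The first is Gehring's lemma in the form due to Giaquinta--Modica. It is stated for cubes in the reference, and the version for balls follows by a covering.

\begin{Lm}[{\cite[Ch.~V, Prop.~1.1]{Gia}}]\label{lm:gehring}
For $q>1$ there is $\theta=\theta(q)>0$ with the following property. Let $B\subset\R^4$ be a ball and $0\le h\in L^q(B)$. Suppose that for some $K$ and all $B_{2r}(x)\Subset B$,
\[
\fint_{B_r(x)}h^q\le\theta\fint_{B_{2r}(x)}h^q+K\Big(\fint_{B_{2r}(x)}h\Big)^q .
\]
Then $h\in L^s_\loc(B)$ for some $s>q$.
\end{Lm}

The second is interior $L^p$ regularity for linear systems, whose usual proof we recall.

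\begin{Lm}\label{lm:linear}
Let $j\ge0$ be an integer and $2\le p<\infty$. Let $\alpha$ be a $C^j$ field of symmetric bilinear forms on an open set $V\subset\R^4$ such that $\alpha(x)[\xi^{\otimes3}\otimes\lambda,\xi^{\otimes3}\otimes\lambda]>0$ for all $x\in V$ and all nonzero $\xi\in\R^4$, $\lambda\in\R^N$. Define $\mathcal P$ by $\langle\mathcal Pv,\vp\rangle=\int\alpha[\g^3v,\g^3\vp]$. If $v\in W^{3,2}_\loc(V,\R^N)$ and $\mathcal Pv\in W^{j-3,p}_\loc$, then $v\in W^{j+3,p}_\loc$.
\end{Lm}

\begin{proof}
We may assume that $v\in W^{j+2,p}_\loc$ and $\alpha\g^3v\in W^{j-1,p}_\loc$. Indeed, for $j=0$ this follows from $v\in W^{3,q}_\loc$ when $\frac1q\le\frac1p+\frac14$, so the exponent can be raised from $2$ to $p$ in at most two steps. For $j\ge1$ it follows by induction on $j$. Under this assumption, the Leibniz rule gives $\mathcal P(\zeta v)\in W^{j-3,p}\cap W^{-3,2}(\R^4)$ for all $\zeta\in C_c^\infty(V)$.

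Fix $x_0\in V$ and let $\mathcal P_0$ be the operator with constant coefficients $\alpha(x_0)$. By Mikhlin's multiplier theorem, $1+\mathcal P_0$ is an isomorphism $W^{j+3,p}\to W^{j-3,p}$ and $W^{3,2}\to W^{-3,2}$ on $\R^4$. After a dilation about $x_0$ and a cut-off, $\alpha$ agrees near $x_0$ with a field that is as close to $\alpha(x_0)$ in $C^j(\R^4)$ as we wish. Let $\mathcal P'$ be the operator of this field. Then $1+\mathcal P'$ is invertible between both pairs of spaces, by the same Neumann series. Applying the inverse to $(1+\mathcal P')(\zeta v)=\zeta v+\mathcal P(\zeta v)$, with $\zeta$ supported near $x_0$, gives $\zeta v\in W^{j+3,p}$.
\end{proof}

\begin{Th}[{\cite{Morrey58}}]\label{th:morrey}
Let $v$ be a smooth $\R^N$-valued solution of a system $\mathcal F(x,v,\g v,\dots,\g^{2k}v)=0$ of $N$ equations, with $\mathcal F$ real-analytic. If the principal symbol of the linearization at $v$ is invertible for every real $\xi\ne0$, then $v$ is real-analytic.
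\end{Th}

\section{The structure of the first variation}\label{sec:struct}

Let $\bP$ be a weak immersion of $U\subset\R^4$. We have $\bII_{ij}=\pi_{\g\bP}\,\p_i\p_j\bP$, and hence
\[
4\,\p_k\bH=g^{ij}\pi_{\g\bP}\,\p_i\p_j\p_k\bP+\p_k\big(g^{ij}\pi_{\g\bP}\big)\,\p_i\p_j\bP .
\]
The last term is quadratic in $\g^2\bP$. Therefore $8$ times the integrand of \eqref{defE} equals $L[\bP]\,dx$, where $L[\bP]=L(\g\bP,\g^2\bP,\g^3\bP)$ and
\begin{equation}\label{eq:L}
L(Q,X,Y)=\tfrac12\,a(Q)[Y,Y]+b_1(Q)[X,X,Y]+b_2(Q)[X,X,X,X].
\end{equation}
Here $a$, $b_1$, $b_2$ are multilinear forms depending analytically on $Q\in\M$. The only one we need explicitly is
\begin{equation}\label{eq:a}
a(Q)[Y,Y']=\sqrt{\det g_Q}\;g_Q^{k\ell}\,\big(\pi_Q\,g_Q^{ij}Y_{ijk}\big)\cdot\big(g_Q^{rs}Y'_{rs\ell}\big).
\end{equation}
For $\bw\in\X(U)$, the pointwise variation $\delta L(\bw)\coloneqq\frac d{dt}L[\bP+t\bw]\big|_{t=0}$ is
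\begin{equation}\label{eq:dL}
\delta L(\bw)=a(\g\bP)[\g^3\bP,\g^3\bw]+\sum_{j=1}^3F_j\cdot\g^j\bw,
\end{equation}
where $F_1=\p_QL$, $F_2=\p_XL$ and $F_3=b_1[X,X,\cdot\,]$ are evaluated along $\bP$. By \eqref{eq:L},
\begin{equation}\label{eq:F}
|F_1|\le Ce^2,\qquad |F_2|\le C|\g^2\bP|\,e,\qquad |F_3|\le C|\g^2\bP|^2 .
\end{equation}
We say that $\bP$ is \emph{critical in $U$} if $\int_U\delta L(\bw)=0$ for all $\bw\in C_c^\infty(U,\R^m)$. By differentiation under the integral sign, a critical point of $E_{\bc}$ is critical in every relatively compact smooth coordinate ball.

\begin{Lm}\label{lm:invariance}
Let $\bP$ be critical in $U$.
\begin{enumerate}[(i)]
\setlength{\itemsep}{0pt}
\item $\int_U\delta L(\bw)=0$ for every compactly supported $\bw\in\X(U)$.
\item $\delta L(A\bP)=0$ a.e.\ for every antisymmetric $m\times m$ matrix $A$.
\item Rigid motions of $\bP$ are critical, and so are the rescalings $r^{-1}\bP(y+r\,\cdot)$.
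\item If $\psi\colon V\to U$ is as in Lemma~\ref{lm:chain}, then $\bP\circ\psi$ is critical in $V$.
\end{enumerate}
\end{Lm}

\begin{proof}
(i) The mollifications of $\bw$ converge in $W^{3,2}\cap W^{2,4}$, and their gradients converge boundedly a.e. This suffices, since $F_1\in L^1_\loc$, $F_2\in L^{4/3}_\loc$ and $F_3\in L^2_\loc$.

(ii) Differentiate the identity $L[\exp(tA)\bP]=L[\bP]$ at $t=0$.

(iii) $L$ is invariant under rigid motions, and $L(Q,rX,r^2Y)=r^4L(Q,X,Y)$.

(iv) For $\vp\in C_c^\infty(V,\R^m)$, set $\bw\coloneqq\vp\circ u\in\X(U)$. The invariance of the integrand under reparametrization is an algebraic identity between $3$-jets. By Lemma~\ref{lm:chain} it therefore gives, for small $t$,
\[
L[\bP\circ\psi+t\vp]=|\det\g\psi|\;L[\bP+t\bw]\circ\psi\qquad\text{a.e.}
\]
Differentiate at $t=0$, integrate, and apply (i).
\end{proof}

\section{Proof of Theorem~\ref{th-main}}\label{sec:proof}

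In Sections~\ref{sec:rot} and~\ref{sec:gauss}, $\bP$ is critical in $U$ and $\g\bP\in\M_\La$ a.e.

\subsection{The conservation law associated to rotations}\label{sec:rot}

Consider the annulus
\[
\Om\coloneqq\Big\{x\in\R^4:\frac1{8\La}<|x|<2\La\Big\}.
\]
For every $Q\in\M_{2\La}$, the functions $\g\eta_Q$, $\rho_Q$ and $\rho_{2Q}$ of Lemma~\ref{lm:kernel} are supported in $\overline\Om$.

\begin{Prop}\label{prop:onescale}
Assume that $\overline{B_{2\La}}\subset U$. Set
\[
Q\coloneqq\fint_\Om\g\bP,\qquad \vae\coloneqq\int_\Om\Big(e^2+\frac{|\g^2\bP|^2}{|x|^2}\Big),
\]
and suppose that $Q\in\M_{2\La}$. Then
\begin{equation}\label{eq:onescale}
\Big|\pi_Q\int(\rho_Q-\rho_{2Q})\,\g\bP\Big|\le C\vae .
\end{equation}
\end{Prop}

\begin{proof}
After a translation of $\R^m$ we have $\fint_\Om\bP=0$, so $|\bP|\le C$ on $\Om$. The map $f\coloneqq\bP-Qx$ and its gradient have mean zero on $\Om$. By Poincar\'e's inequality,
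\begin{equation}\label{eq:poinc}
\|f\|_{W^{2,2}(\Om)}\le C\vae^{1/2}.
\end{equation}
Let $A$ be antisymmetric with $|A|\le1$, and set
\[
R_j\coloneqq\g^j(\eta_QA\bP)-\eta_QA\g^j\bP,\qquad j=1,2,3.
\]
Every term of $R_j$ contains a derivative of $\eta_Q$, so $R_j$ is supported in $\overline\Om$. Lemma~\ref{lm:invariance} (i) and (ii) give
\begin{equation}\label{eq:noether}
0=\int\Big(\delta L(\eta_QA\bP)-\eta_Q\,\delta L(A\bP)\Big)=\int_\Om\Big(a(\g\bP)[\g^3\bP,R_3]+\sum_{j=1}^3F_j\cdot R_j\Big).
\end{equation}
Let $\bw_0\coloneqq\eta_QAQx\in C_c^\infty(U,\R^m)$. Then $\g^3\bw_0$ is supported in $\overline\Om$. Writing $\bP=Qx+f$, we find
\[
|R_1|+|R_2|+|\g^3\bw_0|\le C,\qquad |R_3-\g^3\bw_0|\le C\big(|f|+|\g f|+|\g^2f|\big).
\]
Moreover $|a(\g\bP)-a(Q)|\le C|\g f|$. Inserting these bounds and \eqref{eq:F} in \eqref{eq:noether}, and then using \eqref{eq:poinc} and the Cauchy--Schwarz inequality, we obtain
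\begin{equation}\label{eq:quadratic}
\Big|\int a(Q)[\g^3\bP,\g^3\bw_0]\Big|\le C\int_\Om\Big(e^2+|\g^2\bP|^2+e\,\big(|f|+|\g f|+|\g^2f|\big)\Big)\le C\vae .
\end{equation}

It remains to identify the left-hand side. Let $N\coloneqq\pi_Q\int(\rho_Q-\rho_{2Q})\g\bP$. By \eqref{eq:a}, \eqref{eq:kernel} and integration by parts,
\begin{align*}
\int a(Q)[\g^3\bP,\g^3\bw_0]
&=-\sqrt{\det g_Q}\int\pi_Q\bP\cdot\Delta_Q^3\bw_0\\
&=-\int\pi_Q\bP\cdot AQg_Q^{-1}\g(\rho_Q-\rho_{2Q})
=N\cdot\big(AQg_Q^{-1}\big).
\end{align*}
By linearity in $A$, \eqref{eq:quadratic} says that $|N\cdot(AQg_Q^{-1})|\le C|A|\,\vae$ for every antisymmetric $A$. Choose $A=NQ^\T-QN^\T$. Since $N^\T Q=0$, we have $AQg_Q^{-1}=N$. Hence $|N|^2\le C|N|\,\vae$, which is \eqref{eq:onescale}.
\end{proof}

\subsection{Continuity of the Gauss map}\label{sec:gauss}

\begin{Th}\label{th:gauss}
The Gauss map $\pi_{\g\bP}$ agrees a.e.\ with a continuous map on $U$.
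\end{Th}

\begin{proof}
Let $y$ range over a closed ball contained in $U$. Below, ``$k$ large'' is uniform in $y$. Set $\bP_k(x)\coloneqq2^k\bP(y+2^{-k}x)$, and let $Q_k=Q_k(y)$ and $\vae_k=\vae_k(y)$ be the quantities of Proposition~\ref{prop:onescale} for $\bP_k$. By scaling,
\[
\vae_k=\int_{y+2^{-k}\Om}\Big(e^2+\frac{|\g^2\bP|^2}{|x-y|^2}\Big).
\]
The annuli $y+2^{-k}\Om$ have bounded overlap. Hence \eqref{eq:hardy} and H\"older's inequality give, with $r=2^{1-j}\La$,
\begin{equation}\label{eq:sum}
\sum_{k\ge j}\vae_k\le C\Big(\|e\|_{L^2(B_r(y))}^2+\|e\|_{L^2(B_r(y))}\Big)\xrightarrow[j\to\infty]{}0\qquad\text{uniformly in }y.
\end{equation}
By Poincar\'e's inequality, $\|\g\bP_k-Q_k\|_{L^2(\Om)}\le C\vae_k^{1/2}$. In particular $Q_k\in\M_{2\La}$ for $k$ large, and we can define the averaged differential
\[
S_k=S_k(y)\coloneqq\int\rho_{Q_k}\g\bP_k .
\]
We use the same inequality again, together with $\int\rho_{Q_k}=1$ and $\g\bP_{k+1}(x)=\g\bP_k(x/2)$. Comparing $Q_k$ and $Q_{k+1}$ with $\g\bP_k$ on $\Om\cap\frac12\Om$, we get
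\begin{equation}\label{eq:linear}
|S_k-Q_k|+|Q_{k+1}-Q_k|+|S_{k+1}-S_k|\le C(\vae_k+\vae_{k+1})^{1/2}.
\end{equation}
Thus also $S_k\in\M_{2\La}$ for $k$ large.

We now show that the normal part of $S_{k+1}-S_k$ obeys a better bound. A change of variables gives $S_{k+1}=\int\rho_{2Q_{k+1}}\g\bP_k$. Since all the kernels have integral $1$,
\[
S_k-S_{k+1}=\int(\rho_{Q_k}-\rho_{2Q_k})\,\g\bP_k+\int(\rho_{2Q_k}-\rho_{2Q_{k+1}})\,(\g\bP_k-Q_k).
\]
The second integral is bounded by $C|Q_k-Q_{k+1}|\,\vae_k^{1/2}$. Applying Proposition~\ref{prop:onescale} to the first one, we find $|\pi_{Q_k}(S_{k+1}-S_k)|\le C(\vae_k+\vae_{k+1})$. As $\pi_{S_k}S_k=0$, it follows from \eqref{eq:linear} that
\[
|\pi_{S_k}S_{k+1}|\le|\pi_{Q_k}(S_{k+1}-S_k)|+C\,|S_k-Q_k|\,|S_{k+1}-S_k|\le C(\vae_k+\vae_{k+1}).
\]
For $S,S'\in\M_{2\La}$, the projections $\pi_S$ and $\pi_{S'}$ have the same rank, so
\[
|\pi_S-\pi_{S'}|^2=2\tr\big(\pi_S(I-\pi_{S'})\big)=2\,\big|\pi_SS'g_{S'}^{-1}S'^{\T}\big|^2\le C\,|\pi_SS'|^2 .
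\]
We arrive at the estimate announced in \eqref{intro-key}:
\[
|\pi_{S_{k+1}}-\pi_{S_k}|\le C(\vae_k+\vae_{k+1}).
\]
By \eqref{eq:sum}, the continuous maps $y\mapsto\pi_{S_k(y)}$ converge uniformly. At a Lebesgue point $y$ of $\g\bP$, both $Q_k(y)$ and $S_k(y)$ tend to $\g\bP(y)$. Hence the limit equals $\pi_{\g\bP}$ a.e.
\end{proof}

\subsection{Regularity}\label{sec:reg}

\begin{Prop}\label{prop:graph}
Let $\bP$ be critical in $U$ and let $y\in U$. After a rigid motion of $\R^m$, there are a ball $V\subset\R^4$ centered at $0$ and a bi-Lipschitz homeomorphism $\psi$ from $V$ onto a neighborhood of $y$ such that $\bPs\coloneqq\bP\circ\psi$ is critical in $V$ and
\[
\bPs(x)=(x,v(x)),\qquad v\in C^1\cap W^{3,2}(V,\R^{m-4}),\qquad \g v(0)=0 .
\]
\end{Prop}

\begin{proof}
Let $\Pi$ be the continuous representative of $\pi_{\g\bP}$. We may assume that $\bP(y)=0$ and that $\Pi(y)$ is the projection onto $\{0\}\times\R^{m-4}$. Let $u$ consist of the first four components of $\bP$. Near $y$ we have $|\Pi-\Pi(y)|\le\frac12$. Hence $|\Pi(y)\g\bP\,\xi|\le\frac12|\g\bP\,\xi|$, and so $|\g u\,\xi|\ge|\xi|/(2\La)$ a.e.\ for all $\xi\in\R^4$.

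For $x_1\ne x_2$ near $y$, put $B\coloneqq B_{2|x_1-x_2|}(x_1)$ and $M\coloneqq\fint_B\g u$. The inequalities of Morrey and Sobolev--Poincar\'e give
\[
\frac{|u(x_1)-u(x_2)-M(x_1-x_2)|}{|x_1-x_2|}+\fint_B|\g u-M|\le C\Big(\fint_B|\g u-M|^5\Big)^{1/5}\le C\|\g^2u\|_{L^4(B)} .
\]
The right-hand side is at most $1/(8\La)$ if $x_1,x_2$ are close enough to $y$. Then $|M\xi|\ge3|\xi|/(8\La)$ for all $\xi$, and $|u(x_1)-u(x_2)|\ge|x_1-x_2|/(4\La)$. Thus $u$ is bi-Lipschitz near $y$, and it is open there by invariance of domain.

Let $\psi$ be the inverse of $u$ on a small ball $V$. By Lemmas~\ref{lm:chain} and~\ref{lm:invariance}, $\bPs=(x,v)$ is a critical weak immersion, and $\pi_{\g\bPs}=\Pi\circ\psi$ a.e. The slope of a graphical plane is a continuous function of the plane. Hence $\g v$ is continuous and $\g v(0)=0$.
\end{proof}

\begin{Prop}\label{prop:analytic}
The map $v$ of Proposition~\ref{prop:graph} is real-analytic near $0$.
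\end{Prop}

\begin{proof}
Taking $\bw=(0,\vp)$ in \eqref{eq:dL} for $\bPs$, we obtain
\begin{equation}\label{eq:graph}
\int\alpha[\g^3v,\g^3\vp]+\sum_{j=1}^3\int G_j\cdot\g^j\vp=0\qquad\text{for all compactly supported }\vp\in\X(V).
\end{equation}
Here $\alpha$ and $G_j$ are the restrictions of $a(\g\bPs)$ and $F_j$ to the last $m-4$ components. The $G_j$ satisfy \eqref{eq:F} with $|\g^2\bPs|=|\g^2v|$ and $e=|\g^3v|+|\g^2v|^2$. The field $\alpha$ is an analytic function of $\g v$, and by \eqref{eq:a},
\begin{equation}\label{eq:elliptic}
\alpha[\xi^{\otimes3}\otimes\lambda,\xi^{\otimes3}\otimes\lambda]=\sqrt{\det g}\;(g^{ij}\xi_i\xi_j)^3\,\big|\pi_{\g\bPs}(0,\lambda)\big|^2>0\qquad\text{for }\xi\ne0,\ \lambda\ne0,
\end{equation}
since $(0,\lambda)$ is not tangent to a graph. Let $\delta\in(0,1)$, to be fixed below. Shrinking $V$, we may assume that
\begin{equation}\label{eq:small}
\|\g v\|_{L^\infty(V)}\le\delta,\qquad\|\g^2v\|_{L^4(V)}\le\delta .
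\end{equation}
In particular we can take $\La=2$, and $\big|\alpha[\g^3v,\g^3\vp]-\g\Delta v\cdot\g\Delta\vp\big|\le C\delta\,e\,|\g^3\vp|$.

\medskip
\textbf{Step 1: higher integrability.} We claim that for all $B_{2r}(x)\Subset V$,
\begin{equation}\label{eq:revholder}
\fint_{B_r(x)}e^2\le C\delta\fint_{B_{2r}(x)}e^2+\frac C\delta\Big(\fint_{B_{2r}(x)}e^{4/3}\Big)^{3/2}.
\end{equation}
Both \eqref{eq:graph} and \eqref{eq:small} are invariant under rescaling, so we may take $B_{2r}(x)=B_2$. All norms in this step are over $B_2$. Set $J\coloneqq\|e\|_{L^2}$ and $K\coloneqq\|e\|_{L^{4/3}}$.

Subtract from $v$ a polynomial of degree at most $2$ to get a map $f$ such that $f$, $\g f$ and $\g^2f$ have mean zero. By \eqref{eq:small} and the Sobolev--Poincar\'e inequality,
\[
\|f\|_{W^{1,\infty}}+\|\g^2f\|_{L^4}\le C\delta,\qquad\|f\|_{W^{2,4}}\le CJ,\qquad\|f\|_{W^{2,2}}\le CK .
\]
Consequently
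\begin{equation}\label{eq:hess}
\|\g^2v\|_{L^4}^2\le2\|\g^2f\|_{L^4}^2+C\Big|\fint_{B_2}\g^2v\Big|^2\le C(\delta J+K).
\end{equation}
Let $\vp\coloneqq\zeta f$, where $\zeta\in C_c^\infty(B_2)$ is nonnegative and equals $1$ on $B_1$. Then
\[
\|\g\vp\|_{L^\infty}\le C\delta,\qquad\|\g^2\vp\|_{L^4}+\|\g^3\vp\|_{L^2}\le CJ,\qquad\|\g^3\vp-\zeta\g^3v\|_{L^2}\le CK .
\]
Integration by parts gives $\int\g^3v\cdot\g^3\vp=\int\g\Delta v\cdot\g\Delta\vp$. Hence, by \eqref{eq:graph}, \eqref{eq:F}, \eqref{eq:small} and \eqref{eq:hess},
\[
\int_{B_1}|\g^3v|^2\le CJK+C\int_{B_2}\Big(\big(\delta e+|\g^2v|^2\big)|\g^3\vp|+|\g^2v|\,e\,|\g^2\vp|+e^2|\g\vp|\Big)\le CJ(\delta J+K).
\]
The same bound holds for $\int_{B_1}|\g^2v|^4\le J\,\|\g^2v\|_{L^4}^2$, by \eqref{eq:hess}. Young's inequality now gives \eqref{eq:revholder}.

We fix $\delta$ so that $C\delta\le\theta(3/2)$ and apply Lemma~\ref{lm:gehring} to $h=e^{4/3}$. It follows that $v\in W^{3,p}_\loc(V)$ for some $p>2$.

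\medskip
\textbf{Step 2: bootstrap.} In the notation of Lemma~\ref{lm:linear}, equation \eqref{eq:graph} reads
\begin{equation}\label{eq:Pv}
\mathcal Pv=\dv G_1-\dv^2G_2+\dv^3G_3 .
\end{equation}
Suppose that $v\in W^{3,p}_\loc$ with $2<p<4$, and define $s>p$ by $\frac1s=\frac2p-\frac12$. Then $\g^2v\in L^{2s}_\loc$ and $e\in L^p_\loc$. With $\frac1t=\frac1s+\frac14$, the bounds \eqref{eq:F} and the Sobolev embeddings give
\[
G_1\in L^{p/2}_\loc\subset W^{-2,s}_\loc,\qquad G_2\in L^t_\loc\subset W^{-1,s}_\loc,\qquad G_3\in L^s_\loc .
\]
The first embedding uses $p/2>1$. Thus $\mathcal Pv\in W^{-3,s}_\loc$, and Lemma~\ref{lm:linear} with $j=0$ yields $v\in W^{3,s}_\loc$. Since $\frac12-\frac1s=2\big(\frac12-\frac1p\big)$, finitely many steps give $v\in W^{3,4}_\loc$. Letting $p\uparrow4$ in one further step, we get $v\in W^{3,s}_\loc$ for all $s<\infty$.

Suppose now that $k\ge3$ and $v\in W^{k,p}_\loc$ for all $p<\infty$. Then $\alpha\in C^{k-2}$. By \eqref{eq:L}, the $G_j$ are polynomials in $(\g^2v,\g^3v)$ with coefficients analytic in $\g v$, and $G_3$ does not involve $\g^3v$. Hence $G_1,G_2\in W^{k-3,p}_\loc$ and $G_3\in W^{k-2,p}_\loc$, so that $\mathcal Pv\in W^{k-5,p}_\loc$. Lemma~\ref{lm:linear} with $j=k-2$ gives $v\in W^{k+1,p}_\loc$ for all $p<\infty$. By induction, $v$ is smooth.

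Finally, \eqref{eq:Pv} is an analytic system of order six whose right-hand side has order at most five. It is elliptic by \eqref{eq:elliptic}, so $v$ is real-analytic by Theorem~\ref{th:morrey}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Fix $y\in\Sigma^4$ and work in a smooth coordinate ball around $y$. By Propositions~\ref{prop:graph} and~\ref{prop:analytic}, there is a bi-Lipschitz parametrization $\psi$ of a neighborhood of $y$ such that $\bPs=\bP\circ\psi$ is a real-analytic immersion. The weak form of the Laplace--Beltrami equation is invariant under bi-Lipschitz changes of variables. Hence a Lipschitz function $h$ is $g_{\bP}$-harmonic if and only if $h\circ\psi$ is $g_{\bPs}$-harmonic. Every smooth metric admits harmonic coordinates near each point \cite{DK}, so $g_{\bP}$-harmonic charts exist around $y$.

Let $z$ be any such chart. The components of $z\circ\psi$ are weak solutions of a linear elliptic equation with analytic coefficients. They are therefore smooth, and analytic by Theorem~\ref{th:morrey}. Since $z\circ\psi$ is locally bi-Lipschitz, its differential is invertible and its inverse is analytic. We conclude that
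\[
\bP\circ z^{-1}=\bPs\circ(z\circ\psi)^{-1}
\]
is real-analytic near $z(y)$.
\end{proof}

\end{document}
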